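# The exact Buchdahl compactness limit for a Lovelock static fluid star

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal compactness limit for a static perfect fluid star of non-increasing mean density in pure Lovelock gravity of order $N$ in $d\ge 2N+2$ dimensions. The surface potential obeys
$$1-2\Phi>\left(\frac{d-2N-1}{d-1}\right)^2\frac{d-2}{d-2+(N-1)^2},$$
and explicit stars come arbitrarily close to equality. For $N\ge2$ these stars are more compact than any uniform density star. The uniform density value, which has been taken to be the general limit, is exceeded even by causal stars of decreasing density, for every $N\ge3$ in high enough dimension. We also find the optimal limit under the dominant energy condition. For Gauss–Bonnet gravity it lies strictly below the uniform density value. Finally, we obtain a limit independent of the central density for every Lovelock polynomial with non-negative couplings, and show that it is optimal for all sufficiently dense stars.

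## I. Introduction

How close to its horizon can the surface of a static fluid star lie? In four-dimensional general relativity Buchdahl [1] showed that
$$\Phi\equiv\frac{M}{r_0}<\frac49 ,\tag{1}$$
where $M$ is the mass and $r_0$ the radius. His proof needs only that the mean density $\bar\rho$ does not increase outwards. The constant is optimal, being approached by uniform density stars as the central pressure diverges.

The problem has since been studied under other conditions on the matter [2–4], with a bound on the ratio of pressure to density [2,5], and in higher dimensions [6]. In Lovelock gravity the uniform density star still has the Schwarzschild interior metric [7]. For the pure theory of order $N$, Dadhich and Chakraborty [8] found that it satisfies
$$\Phi<\Phi_{\rm u}\equiv\frac{2N(d-N-1)}{(d-1)^2}.\tag{2}$$
They argued that Eq. (2) also holds for non-uniform stars, provided that density and pressure decrease outwards, the central values obey $p_c<\rho_c$, and the sound speed is below that of light. Charged stars were treated in [9].

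For other Lovelock theories the results are partial. Wright's bound for five-dimensional Einstein–Gauss–Bonnet gravity with positive coupling [10] depends on the central density, and becomes trivial as that density grows. Bueno, Hennigar, Murcia and Vicente-Cano [11] studied the larger quasi-topological family, and obtained a limit attained at constant density under additional conditions. Hansraj [12] notes that his constant density value for the Lovelock hierarchy is not proved to be a bound.

Here we solve the problem under Buchdahl's hypothesis alone. After recalling the field equations, we reduce hydrostatic equilibrium to one linear first-order equation. From it we derive:

(a) the optimal limit in pure Lovelock gravity, with or without a bound on $p/\bar\rho$;

(b) the optimal limit when the dominant energy condition is added, which for $N=2$ is stronger than Eq. (2) and needs fewer assumptions;

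(c) stars that satisfy all the assumptions of [8] and violate Eq. (2), for every $N\geq3$ and large $d$;

(d) the extension to a general Lovelock polynomial.

The use of a phase plane and of extremal core–envelope stars goes back to Bondi [2], and was developed rigorously in [4]. For $N=1$, $d=4$, our basic variable is equivalent to the function used by Heinzle [5].

## II. Lovelock gravity: the static equations

We set $n=d-1\geq 3$ and write
$$ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega_{d-2}^2,\qquad e^{-\lambda}=1-u,\qquad u=r^2\psi .$$
On such metrics a Lovelock theory is specified by a polynomial
$$h(\psi)=\sum_{j=1}^Nc_j\psi^j,\qquad c_j\ge0,\quad c_N>0,\quad 2N\le n .$$
The field equations and the conservation law for a perfect fluid are [8,11]
$$8\pi\rho=r^{1-n}(r^nh)',\qquad 8\pi p=h_\psi\left(\frac{e^{-\lambda}\nu'}{r}+2\psi\right)-nh,\qquad 2p'=-(\rho+p)\nu' .\tag{3}$$
The mean density $\bar\rho=nr^{-n}\int_0^r\rho\,s^{n-1}ds$ therefore satisfies
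$$8\pi\bar\rho=nh(\psi),\qquad \rho=\bar\rho+r\bar\rho'/n .$$

The theory will enter only through the two functions
$$\epsilon(\psi)=1-\frac{2\psi h_\psi}{nh},\qquad \delta(\psi)=\frac{\psi h_{\psi\psi}}{h_\psi}.$$
Pure Lovelock gravity, in the normalization of [8], is $h=2^{1-N}\psi^N$. In that case
$$\epsilon=\frac an,\qquad \delta=N-1,\qquad a\equiv d-2N-1 .$$
We exclude the pure theory in $d=2N+1$, which has no bounded stars [8]. In all other cases $0<\epsilon<1$.

By a *star* we mean a solution of Eq. (3) on $0\le r\le r_0$ such that:

- $\rho$ is bounded and piecewise continuous, and $e^{-\lambda}>0$;
- $p$ is finite and continuous, is positive for $r<r_0$, and vanishes at $r_0$;
- $\bar\rho$ is positive and non-increasing.

The last condition holds whenever $\rho$ is positive and non-increasing. No equation of state is assumed. A star matches to the vacuum solution $r^nh=\text{const}$, and its surface potential is defined by $2\Phi=u(r_0)$. In the pure theory, $\Phi=M^{1/N}/r_0^{a/N}$ with $M=4\pi\int_0^{r_0}\rho\, r^{n-1}dr$.

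## III. The exact compactness limit

Let a dot denote $r\,d/dr$, and define
$$k=-\frac{\dot\psi}{\psi}\ge0,\qquad w=\frac{p}{\bar\rho},\qquad \theta=\frac{\psi h_\psi}{4\pi(\bar\rho+p)}=\frac{1-\epsilon}{1+w},\qquad z=\frac{u}{1-u}.$$
Then $0<\theta\le1-\epsilon$, with equality only at the surface. The radial field equation becomes
$$\gamma\equiv\frac{\dot\nu}{2}=z\,\frac{1-\theta}{\theta}.$$
From the definitions,
$$\dot{\bar\rho}=-\tfrac12nk\theta\,(\bar\rho+p),\qquad \rho+p=\left(1-\tfrac12k\theta\right)(\bar\rho+p).$$
The conservation law is therefore equivalent to
$$\frac{\dot\theta}{\theta}=-(1+\delta)k+\frac{nk\theta}{2}+\left(1-\frac{k\theta}{2}\right)\gamma .\tag{4}$$

We now introduce
$$S=\frac{e^{-\lambda}}{(1-\theta)^2}.$$
Since $\dot u=(2-k)u$, we have $\dot S/S=-(2-k)z+2\dot\theta/(1-\theta)$. On inserting Eq. (4), the terms without $k$ cancel:
$$\frac{\dot S}{S}=k\left[(1-\theta)z-\frac{\theta(2+2\delta-n\theta)}{1-\theta}\right].$$
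Using $1+z=1/[S(1-\theta)^2]$, we arrive at
$$\dot S=\frac{k}{1-\theta}\,(1-qS),\qquad q=1+2\delta\theta-(n-1)\theta^2 .\tag{5}$$
The steps are reversible, so Eq. (5) may replace the conservation law. The values of $S$ at the centre and at the surface are
$$S(0)=(1-\theta_c)^{-2}>1,\qquad 1-2\Phi=\epsilon(\psi_0)^2\,S(r_0),\tag{6}$$
where $\psi_0=\psi(r_0)$. Maximizing compactness thus means minimizing $S(r_0)$. Until Sec. III E we work in the pure theory.

### A. From uniform density

If $k=0$, then $S$ is constant and Eq. (6) gives $1-2\Phi>a^2/n^2$, which is Eq. (2). For a general star, Eq. (2) is the statement $S(r_0)>1$.

The constancy of $S$ also lets us complete any core to a star. Suppose that a solution is given up to a radius $r_1$ at which $p>0$. Continue it with the constant density $\rho=\bar\rho(r_1)$, keeping $p$ continuous. Then $\psi$ and $S$ stay constant while $e^{-\lambda}=1-r^2\psi$ decreases. Hence $\theta$ increases and $w$ decreases, until $p$ vanishes at $e^{-\lambda}=\epsilon^2S>0$. We call this the *uniform envelope*. It produces a star with $S(r_0)=S(r_1)$.

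### B. From non-increasing mean density

In the pure theory $q$ is a function of $w$ alone:
$$q=Q(w)\equiv1+\frac{4N\,[(N-1)nw-(n-N)]}{n^2(1+w)^2}.\tag{7}$$
As a quadratic in $\theta$, it is largest at $\theta=(N-1)/(n-1)$. Thus $Q$ increases up to its maximum $Q_*$ at $w=w_*$, where
$$w_*=1+\frac{2(n-N)}{n(N-1)},\qquad Q_*=1+\frac{(N-1)^2}{d-2}.$$
For $N=1$ we read $w_*=\infty$.

Let $q_0$ be any constant with $q\le q_0$ throughout the star. Equation (5) gives
$$\left(S-\frac1{q_0}\right)^{\!\cdot}+\frac{kq}{1-\theta}\left(S-\frac1{q_0}\right)=\frac{k}{1-\theta}\left(1-\frac q{q_0}\right)\ge0 .$$
The integrating factor is finite, because $\int_0^{r_0}k\,dr/r=\ln(\psi_c/\psi_0)$. Also
$$q=(1-\theta)^2+\theta(2N-n\theta)>(1-\theta)^2$$
wherever $p>0$, so $S(0)>1/q_0$. It follows that $S>1/q_0$ everywhere. Taking $q_0=Q_*$, we conclude that *every pure Lovelock star satisfies*
$$\boxed{\;1-2\Phi>\left(\frac{d-2N-1}{d-1}\right)^2\frac{d-2}{d-2+(N-1)^2}\;}\tag{8}$$
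*If in addition $p\le\omega\bar\rho$ for a constant $0<\omega<w_*$, then*
$$1-2\Phi>\frac{a^2}{n^2\,Q(\omega)} .\tag{9}$$

To show that these limits are optimal, we take a core in which $w$ is a positive constant. Then $\theta$ and $q$ are constant, and Eq. (5) becomes
$$\dot u=\frac{kq}{1-\theta}\,(u_\infty-u),\qquad u_\infty=1-\frac{(1-\theta)^2}{q}\in(0,1).$$
Its solution is
$$\psi=\psi_c\left(1-\frac{u}{u_\infty}\right)^{(1-\theta)/q},\qquad r^2=\frac u\psi,\qquad 0\le u<u_\infty .\tag{10}$$
Here $r$ increases with $u$, and $\psi$ is a decreasing analytic function of $r^2$, so the centre is regular. The mass is proportional to $r^au^N$ and has positive derivative, so $\rho>0$.

Cut this core at $u=u_1$ and add the uniform envelope. The resulting star has $S(r_0)=(1-u_1)/(1-\theta)^2$, which tends to $1/Q(w)$ as $u_1\to u_\infty$. Choosing $w=\omega$, or letting $w\to w_*$, proves that *the constants in Eqs. (8) and (9) cannot be improved*.

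For example, take $N=2$, $d=7$. Then $w_*=7/3$, and the core is $\psi=\psi_c(1-15u/7)^{2/3}$. Cutting at $u_1=2/5$ gives $\Phi=43/96>4/9$. The exact limit is $49/108$.

For $N=1$, Eq. (8) is the known limit [1,6]. For $N=1$, $d=4$, Eq. (9) is Heinzle's inequality [5], which he proved for a monotone equation of state with $p/\rho<\omega$. For $N\ge2$, Eq. (7) shows that the condition $p\le\omega\bar\rho$ guarantees Eq. (2) if and only if
$$\omega\le\frac{n-N}{n(N-1)} .$$

### C. From the dominant energy condition

We now assume $p\le\rho$, with $p_c<\rho_c$ as in [8]. Put
$$X=\frac{n\rho}{\bar\rho}=n-Nk,\qquad W=nw ,$$
so that $W\le X\le n$. The conservation law and $\dot u=(2-k)u$ become
$$\dot W=W(n-X)-(X+W)\gamma,\qquad \dot z=\frac{z(1+z)(X-a)}{N},\qquad \gamma=\frac{z(a+W)}{2N}.\tag{11}$$
We shall also need
$$1-qS=e^{-\lambda}\left[z-\frac{4N^2W}{(a+W)^2}\right].\tag{12}$$

The comparison solution is the regular stiff fluid, $p=\rho$. Setting $X=W$ makes Eq. (11) a plane autonomous system, and the regular solution is the unstable manifold of the saddle $(W,z)=(n,0)$. Near the centre $n-W\simeq2n\gamma/(n+2)$, so it starts in the region
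$$\frac{n-W}{2}<\gamma<\frac{2NW}{a+W}.\tag{13}$$
The width of this interval is $(W-a)(W+n)/[2(a+W)]$, so $W>a$ in the region. There $z$ increases, while $W$ and $S$ decrease.

The solution cannot reach the lower boundary at $W>a$, since there $\dot W=0$ and $\dot\gamma>0$. It therefore either reaches the upper boundary or converges to the fixed point $W=a$, $\gamma=N$, which is an isothermal sphere [13]. Let $W_e=nw_e$ be the value of $W$ at the end of this arc. The number $w_e$ depends only on $N$ and $d$. In either case Eq. (12) gives $S=1/Q(w_e)$ at the end.

Write the arc as $S=\Sigma(W)$ for $W_e\le W\le n$, and set $\Sigma=1/Q(w_e)$ for $W<W_e$. This function is non-decreasing, and Appendix A shows that it is Lipschitz. For an arbitrary star let $D=S-\Sigma(W)$. Almost everywhere,
$$\dot D=\frac{(n-X)(1-qS)}{N(1-\theta)}-\Sigma_W\,\big[W(n-X)-(X+W)\gamma\big],$$
with $\Sigma_W=0$ for $W\le W_e$. Regard the right side as a function of $(S,W,X)$, and evaluate it at $S=\Sigma(W)$.

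- If $W>W_e$, it vanishes at $X=W$. It is non-decreasing in $X$, because $1-qS<0$ and $\Sigma_W\ge0$. Hence it is non-negative for $X\ge W$.
- If $W\le W_e$, it is non-negative because $X\le n$ and $Q(w)\le Q(w_e)$.

The right side is locally Lipschitz in $S$, so along the star $\dot D\ge-L|D|$ for some constant $L$. The condition $p_c<\rho_c$ gives $S(0)>\Sigma(n)$, so $D>0$ near the centre. By Gronwall's inequality $D$ stays positive. Thus *every pure Lovelock star with $p\le\rho$ and $p_c<\rho_c$ satisfies*
$$\boxed{\;1-2\Phi>\frac{a^2}{n^2\,Q(w_e)}\;}\tag{14}$$

*This constant is also optimal.* Start with a very small uniform core having $p_c/\rho_c$ just below one, and continue with $X=W$. The orbit begins arbitrarily near the saddle, with $z>0$ and $W<n$. It keeps $W<n$, since $\dot W<0$ at $W=n$, and it follows any compact part of the arc as closely as we wish. Cutting near the end of the arc and adding the uniform envelope makes $S(r_0)$ arbitrarily close to $1/Q(w_e)$.

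Appendix A gives two explicit facts about $w_e$. First, if $(a+N)^2\ge8(a+N^2)$, then $w_e=a/n$, and the optimal limit is
$$1-2\Phi>\frac{a\,(a+N)^2}{n^2\,(a+N^2)} .\tag{15}$$
This covers $d\ge10$ for $N=1$, $d\ge13$ for $N=2$, and $d\ge16$ for $N=3$.

Second,
$$w_e<\sqrt{a/n}\qquad\text{if } d\ge3N+1\ \text{ or }\ N=2 .\tag{16}$$
For $N=2$ we have $\sqrt{a/n}<(n-2)/n$, so $Q(w_e)<1$ by Eq. (7). Hence *in pure Gauss–Bonnet gravity the limit (14) is strictly below $\Phi_{\rm u}$ for every $d\ge6$*, with no assumption on the sound speed. In $d=7$, for instance, Eq. (16) gives $\Phi<0.442$.

### D. From non-increasing density and causality

In the extremal stars above, the density jumps upwards at the base of the envelope. We now show that excluding such jumps does not restore Eq. (2).

The argument of [8] requires the coefficient
$$a-(N-1)\frac{r\nu'}{e^\lambda-1}=\frac{a-(N-1)W}{N}$$
to be positive. At the centre this means $p_c/\rho_c<a/[n(N-1)]$. For $N\ge2$ that does not follow from $p_c<\rho_c$, contrary to the inference made there.

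**Two layers.** Let $N\ge2$. Take $\rho=\rho_c$ for $r<r_1$ and $\rho=(1-\eta)\rho_c$ for $r>r_1$, with $S=1+\sigma$ in the core.

At $\eta=\sigma=0$ the outer solution is $S=1$, $\theta=1-\sqrt{1-\psi_cr^2}$. It is regular on $[r_1,r_0]$, and $p$ has a simple zero at $r_0$. So $S(r_0)$ depends smoothly on $(\eta,\sigma)$. In the outer layer $k=\eta(n/N)(r_1/r)^n+O(\eta^2)$, and Eq. (5) gives
$$\left.\frac{\partial S(r_0)}{\partial\eta}\right|_{\eta=\sigma=0}=\frac{n\,r_1^n}{N}\int_{r_1}^{r_0}\frac{\theta\,[(n-1)\theta-2(N-1)]}{(1-\theta)\,r^{n+1}}\,dr .$$
At small $r$ the integrand behaves as $-(N-1)\psi_c\,r^{1-n}$. The integral is therefore negative for small $r_1$.

Fix such an $r_1$, then a small $\eta>0$, and finally a sufficiently small $\sigma>0$. The central pressure is finite because $\sigma>0$, and $S(r_0)<1$. Thus *for every $N\ge2$ and $d\ge2N+2$, some stars of positive non-increasing density violate Eq. (2)*.

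**Causal stars.** Take the equation of state $p=\rho-\rho_0$, with surface density $\rho_0>0$. Then $p<\rho$, and $p$, $\rho$, $\bar\rho$ all decrease outwards. Equation (11) is supplemented by
$$\dot X=X(n-X)-(X+W)\gamma .\tag{17}$$
The regular solutions depend smoothly on $r^2$ and on $\rho_c$. Since $\bar\rho\ge\rho_0$ and $u<1$, the radius is bounded. A solution therefore reaches $p=0$ if $z$ stays bounded.

As long as $X>a$, the ratio $p/\bar\rho$ also decreases, a property used in [8]. Indeed, near the centre
$$\dot W\simeq(n+W)\gamma\left[\frac{W}{n+2}-1\right]<0 .$$
At a first zero of $\dot W$ we would have $\dot X=(X-W)(n-X)\ge0$ and $\dot\gamma>0$. This gives $\ddot W=-(W+\gamma)\dot X-(X+W)\dot\gamma<0$, which is impossible at such a zero.

We make two estimates of the compactness.

(i) Fix $0<z_1<N^2/a$. Since $W\le X$, Eq. (17) gives
$$\dot X\ge X\left[n-X-\frac{(a+X)z}{N}\right].$$
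For a small $\eta>0$ independent of $\rho_c$, the right side is positive at $X=a+\eta$ whenever $z\le z_1$. Hence $X>a+\eta$, and $z$ increases, as long as $z\le z_1$. In this range Eq. (11) gives
$$\frac{\eta}{a+n}\le\frac{d\ln(1+z)}{d\nu}=\frac{X-a}{a+W}\le\frac{2N}{a}.$$
The conservation law gives $\rho+p\propto e^{-\nu}$, so reaching the surface requires $\nu$ to increase by $\ln(2\rho_c/\rho_0-1)$.

For $\rho_c$ near $\rho_0$, the surface is therefore reached with $z<z_1$. For large $\rho_c$, the value $z_1$ is reached with $p>0$. These two alternatives are open in $\rho_c$ and mutually exclusive, so some $\rho_c$ gives $z(r_0)=z_1$. Since $1-2\Phi=1/(1+z(r_0))$, these stars realize every value
$$\frac{a}{a+N^2}<1-2\Phi<1 .\tag{18}$$
Some of them violate Eq. (2) whenever $(N-4)a>4N$.

(ii) Suppose that $a^2>8a+32N^2$. Put $\xi=X-a$ and $T=(1+p/\rho)\gamma$, so that $\dot\xi=X(2N-\xi-T)$. We claim that the inequalities
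$$\xi>0,\qquad T+\xi/2<2N,$$
which hold at the centre, persist.

While they hold, $\dot\xi\ge-X\xi/2$, so $\xi$ cannot reach zero. Also $\gamma\le2N$, so $z\le4N^2/a$. Since $W$ and $p/\rho$ decrease, $\dot T/T\le\dot z/z$. At a first point with $T+\xi/2=2N$ we would thus have
$$\dot T+\frac{\dot\xi}2\le\xi\left[2\left(1+\frac{4N^2}{a}\right)-\frac a4\right]<0 ,$$
a contradiction. Every solution therefore reaches its surface with $X>a$.

Now integrate $-dp/(\rho+p)=\gamma\,dr/r$ for $r_0^2$, and use $u\le u(r_0)$:
$$z(r_0)\ge4N\int_0^{p_c}\frac{\psi_0}{\psi}\,\frac{dp}{(a+W)(\rho+p)} .$$
In the integrand,
$$a+W\le \frac{X(\rho+p)}{\rho},\qquad \frac{\psi_0}{\psi}\ge\left(\frac{\rho_0X}{n\rho}\right)^{1/N}\ge\left(\frac{\rho_0}{\rho}\right)^{1/N}\frac Xn .$$
Consequently
$$z(r_0)\ge\frac{4N}{n}\int_1^{\rho_c/\rho_0}\frac{x^{1-1/N}}{(2x-1)^2}\,dx .$$
As $\rho_c\to\infty$, an integration by parts shows that the integral tends to
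$$I_N=\frac12+\frac{N-1}{2N}\int_1^\infty\frac{x^{-1/N}}{2x-1}\,dx>\frac{N+1}{4}.$$
Equation (2) says that $z(r_0)<4N(n-N)/a^2$, so it fails if $I_N>n(n-N)/a^2$. The right side tends to one as $d\to\infty$, whereas $I_N>1$ for $N\ge3$.

The violation and the monotonicity properties are strict, including $dW/d(r^2)<0$ at the centre. By smooth dependence on parameters they persist for $p=s(\rho-\rho_0)$ with $s$ slightly below one. Hence *stars satisfying all the assumptions of [8] violate Eq. (2) whenever $(N-4)(d-2N-1)>4N$, and for each $N\ge3$ in all sufficiently high dimensions*. By Sec. III C, this cannot happen for $N=2$.

### E. From the full Lovelock polynomial

We return to a general $h$ with $N\ge2$, and write
$$\tau=-\ln\psi,\qquad \ell=d-2,\qquad b=\ell-1-2\delta .$$
The function $\delta$ is the mean of $j-1$ with weights $jc_j\psi^{j-1}$, and $\psi\delta_\psi$ is the corresponding variance. So $\delta$ is non-decreasing in $\psi$, with limit $N-1$. In particular $b\ge0$.

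The inequality between arithmetic and geometric means gives
$$\frac{1-qS}{1-\theta}=\frac{1+bS}{1-\theta}+\ell S(1-\theta)-2(\ell-\delta)S\ \ge\ 2\sqrt S\,F(\tau,\sqrt S),\tag{19}$$
where
$$F(\tau,B)=\sqrt{\ell(1+bB^2)}-(\ell-\delta)B .$$
We therefore compare $\sqrt S$ with a solution of
$$\frac{dB}{d\tau}=F(\tau,B),\qquad B\to Q_*^{-1/2}\quad\text{as }\psi\to\infty .\tag{20}$$

This solution exists and is unique. Indeed,
$$\partial_BF\le\sqrt{\ell b}-\ell+\delta\le-\tfrac12 ,$$
and $F$ vanishes at $B=E\equiv(1+\delta^2/\ell)^{-1/2}$. The function $E$ is non-decreasing in $\tau$, starting from $Q_*^{-1/2}$. A solution started from $Q_*^{-1/2}$ at finite $\tau$ thus stays between that value and $E$. Any two solutions approach each other at least as fast as $e^{-\tau/2}$. Sending the starting point to $-\infty$ gives the unique solution of Eq. (20), and
$$Q_*^{-1/2}\le B\le E\leq1,\qquad \frac{dB}{d\tau}\ge\frac{E-B}{2}\ge0 .$$

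Along any star, Eqs. (5) and (19) give
$$(\sqrt S-B)^{\cdot}\ge k\,[F(\tau,\sqrt S)-F(\tau,B)]\ge-Lk\,|\sqrt S-B|$$
for a constant $L$. At the centre $\sqrt S>1\geq B$, so Gronwall's inequality gives $\sqrt S>B$ throughout. Thus *in every Lovelock theory with non-negative couplings, every star satisfies*
$$\boxed{\;1-2\Phi>\epsilon(\psi_0)^2B(\psi_0)^2\ \ge\ \epsilon(\psi_0)^2\,\frac{d-2}{d-2+(N-1)^2}\;}\tag{21}$$
Since $h(\psi_0)=2M/r_0^{n}$, this involves only the mass and the radius. If the Einstein term is present, then $B\to1$ as $\psi_0\to0$, and the limit of general relativity is recovered.

Appendix B proves that *the first inequality is optimal for all sufficiently large $\psi_0$, among stars with $\rho>0$*. It also proves optimality at every $\psi_0$ when $h_\psi h_{\psi\psi\psi}\le h_{\psi\psi}^2$, which includes Einstein–Gauss–Bonnet gravity. In this second statement the stars are as defined in Sec. II, with $\bar\rho>0$ but no sign condition on $\rho$.

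For $h=\psi+\alpha\psi^2$ in $d=5$, Eq. (21) gives
$$1-2\Phi>\frac{3}{16(1+\alpha\psi_0)^2}.$$
In this notation Wright's bound [10] is $1-2\Phi\ge1/[4(1+\alpha\psi_c)^2]$. His right side tends to zero as the central density grows, while ours does not depend on it.

## IV. Discussion

The difference between Einstein and higher-order gravity lies in the term $2\delta\theta$ of Eq. (5). When $\delta=0$, the function $q$ is largest at $\theta=0$, that is, at infinite pressure, and the uniform star is extremal. When $\delta>0$, the maximum moves to a finite value of $p/\bar\rho$ and exceeds one. A falling mean density can then drive $S$ below the range available to uniform stars.

In particular, $4/9$ is not a universal limit in the dimensions $d=3N+1$. There Eq. (8) reads
$$\Phi<\frac12-\frac{3N-1}{18N(N+1)} .$$
By Eq. (18), causal stars of decreasing density come arbitrarily close to $\Phi=\frac12-\frac1{2(N+1)}$, which exceeds $4/9$ for $N\ge9$. So even in this restricted class the smallest gap to the horizon is of order $1/N$, as in Eq. (8). The field energy criterion of [8] is equivalent to $\Phi<4/9$, and hence does not bound all stars in these dimensions either.

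Our optimality statements concern non-increasing *mean* density. The upper limits apply also when $\rho$ itself is non-increasing, or when the equation of state is causal, but we have not found the best constants for those smaller classes. We have not addressed stability.

## Appendix A: The stiff solution

Throughout, $X=W$ and $v=W-a>0$, and we work on the arc in the region (13). For any constant $\sigma$, Eq. (11) gives
$$\dot W=W(2N-v-2\gamma),$$
$$(2a+v)(\gamma+\sigma v)^{\cdot}=[\gamma+\sigma(2a+v)]\,\dot W+\frac{\gamma v}{N}(2a+v+2N\gamma).\tag{A1}$$

**The function $\Sigma$ is Lipschitz.** We must bound $\Sigma_W=\dot S/\dot W$ at the two ends of the arc. At the centre, $\dot S=O(r^2)$ and $\dot W/r^2$ has a negative limit. At an end with $W_e>a$, we have $\dot W\ne0$.

If $W_e=a$, put $\chi=2\gamma-n+W>0$, so that $\dot v=-W\chi$. Near the fixed point,
$$\dot\chi=\frac{2\gamma(1+z)}{N}\,v-\left(1+\frac zN\right)W\chi\ge C_1v-C_2\chi$$
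with positive constants $C_1$, $C_2$. Hence $(\chi/v)^{\cdot}\ge C_1-C_2\,\chi/v$, and $|\dot W|/v$ stays bounded away from zero. Equations (12) and (13) give $\dot S=O(v)$, so $\Sigma_W$ is bounded.

**Proof of Eq. (15).** Let $(a+N)^2\ge8(a+N^2)$, which implies $a>N$. Take $\sigma=(a-N)/(4a)$. At the centre $\gamma+\sigma v=2N\sigma<N$. On the line $\gamma+\sigma v=N$, the right side of Eq. (A1) is
$$v\left[-\frac{(a+N)^2}{4a}(a+v)+\frac\gamma N(2a+v+2N\gamma)\right]\le v\left[-2(a+N^2)-2v+2a+v+2N^2\right]<0 .$$
The line is therefore never reached, and $\gamma<N<2NW/(a+W)$ along the whole arc. The arc thus ends at the fixed point, and $w_e=a/n$. Finally, Eq. (7) gives $Q(a/n)=a(a+N^2)/(a+N)^2$.

For $N=1$, the threshold $d=10$ is the known dimension at which stiff isothermal spheres cease to spiral [14].

**Proof of Eq. (16).** Near the centre $\gamma<n-W$, since $2n/(n+2)>1$. On the line $\gamma=n-W=2N-v$, the right side of Eq. (A1) with $\sigma=1$ is
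$$-\gamma\left[\left(2-\frac1N\right)v^2+2\left(a-N-\frac aN\right)v+2a(a+N)\right].$$
For $a\ge N$, the bracket is at least $v^2-2v+4>0$. In the remaining case $N=2$, $a=1$, it equals $\frac32v^2-3v+6>0$. Thus $\gamma<n-W$ along the arc, including its end. There $\gamma=2NW_e/(a+W_e)$, and the inequality becomes $W_e^2<na$.

## Appendix B: Extremal stars for a Lovelock polynomial

Equality holds in Eq. (19) at $S=B^2$ when $\theta=\theta_*(\psi)$, where
$$1-\theta_*=\sqrt{\frac{1+bB^2}{\ell B^2}} .$$
Put $u_*=1-(1-\theta_*)^2B^2$, and let a subscript $\tau$ denote differentiation. Then
$$B_\tau=(\delta-\ell\theta_*)B\ge0,\qquad \ell u_*=\ell-1-bB^2 .\tag{B1}$$
As $\psi\to\infty$, we have $\theta_*\to(N-1)/\ell<2N/n$, the function $u_*$ has a positive limit, and $\theta_{*\tau}$ and $u_{*\tau}$ tend to zero.

**Construction.** Suppose that, for all $\psi\ge\psi_0$,
$$0<\theta_*<1-\epsilon,\qquad u_{*\tau}+u_*>0 .\tag{B2}$$
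Prescribe $\theta=\theta_*(\psi)$, and solve Eq. (5) in the form $S_\tau=(1-qS)/(1-\theta_*)$, with $u=0$ at a large value $\psi_c$. The equation is linear and $B^2$ is a solution. Hence $u=u_*-\Delta$, where
$$\Delta_\tau=-\kappa\Delta,\qquad \Delta(\psi_c)=u_*(\psi_c),\qquad \kappa=\frac{q+2\theta_{*\tau}}{1-\theta_*}.$$
As $\psi\to\infty$, $\kappa$ tends to a limit greater than one. Choose $\psi_1\ge\psi_0$ such that $\kappa>1$ for $\psi\ge\psi_1$. On $[\psi_0,\psi_1]$, $\Delta\to0$ uniformly as $\psi_c\to\infty$. For large $\psi_c$ it follows that
$$u_\tau+u=u_{*\tau}+u_*+(\kappa-1)\Delta>0$$
on all of $[\psi_0,\psi_c]$.

Thus $r^2=ue^\tau$ increases from zero with non-vanishing derivative. We obtain a regular core with decreasing mean density and finite positive pressure. Adding the uniform envelope at $\psi_0$ gives stars with $S(r_0)\to B(\psi_0)^2$, so the first inequality in Eq. (21) is optimal.

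The density is positive when $r^nh$ has positive derivative, that is, when $u_\tau+\epsilon u>0$. By the same argument this holds for large $\psi_c$ if
$$u_{*\tau}+\epsilon u_*>0\qquad\text{for all }\psi\ge\psi_0 .\tag{B3}$$

**Dense stars.** The limits stated after Eq. (B1) give Eq. (B2) for large $\psi_0$. They also give Eq. (B3) when $d\ge2N+2$, since then $\epsilon\to a/n>0$.

For $d=2N+1$, let $\psi^{N-j}$ be the next highest power present in $h$. As $\psi\to\infty$,
$$b\simeq2(N-j)\epsilon,\qquad b_\tau\simeq jb,\qquad B^2\to\frac{2N-1}{N^2}.$$
Equation (B1) then gives
$$-\frac{u_{*\tau}}{\epsilon u_*}\to\frac{j(N-j)(2N-1)}{N^2(N-1)}\le\frac34 ,$$
so Eq. (B3) holds for large $\psi_0$ in this case too.

**All mean densities.** Suppose that $h_\psi h_{\psi\psi\psi}\le h_{\psi\psi}^2$, so that $h_{\psi\psi}/h_\psi$ is non-increasing. Then $\delta+\delta_\tau\ge0$. Also
$$h_\psi\ge\int_0^\psi h_{\psi\psi}\,d\psi\ge \frac{h\,h_{\psi\psi}}{h_\psi},$$
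so $\delta\le\psi h_\psi/h$. Together with Eq. (B1) and $n>2$, this gives $\theta_*\le\delta/\ell<1-\epsilon$.

Next, $\theta_*>0$ is equivalent to $(1+2\delta)B^2>1$, which holds at large $\psi$. At a first point of equality we would have $B_\tau=\delta B$, and therefore
$$[(1+2\delta)B^2]_\tau=2B^2(\delta+\delta_\tau+2\delta^2)>0 .$$
This is impossible, so $\theta_*>0$ everywhere.

Finally, differentiate the second relation in Eq. (B1), and use $1=[\ell(1-\theta_*)^2-b]B^2$. The result is
$$\ell(u_{*\tau}+u_*)=B^2\left[2(\delta+\delta_\tau)+4\delta(\delta-\ell\theta_*)+\ell(\ell-1)\theta_*^2\right]>0 .$$
Hence Eq. (B2) holds for every $\psi_0>0$.
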